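\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\v{{\bf v}}
\def\calX{{\mathcal{X}}}
\def\calU{{\mathcal{U}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The character covering number of $\PSL_n(q)$ and the diameters of its McKay graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larsen and Tiep proved that the McKay graph of a non-trivial irreducible character $\chi$ of a finite simple group $S$ of Lie type has diameter at most a constant multiple of $\log|S|/\log\chi(1)$. For $S=\PSL_n(q)$ with $n\geq 5$ we prove that the diameter differs from this quotient by at most $7$. The same holds for the least $k$ such that $\chi^{\otimes k}$ contains all the irreducible characters of $S$. For $n\geq 9$ and every $q$, we show that the largest value of this integer, known as the character covering number of $S$, is exactly $n$. We also treat products of different characters: for $n\geq 9$, any product of $n+1$ non-trivial irreducible characters contains all the irreducible characters, and $n+1$ is best possible.
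\end{abstract}

\section{Introduction}

For a non-trivial irreducible character $\chi$ of a finite non-abelian simple group $S$, let $\cn(\chi)$ be the least $k$ such that every irreducible character of $S$ occurs in $\chi^{\otimes k}$. The \emph{McKay graph} of $\chi$ has the irreducible characters as vertices, with an arrow from $\psi$ to each constituent of $\chi\otimes\psi$. We write $\diam(\chi)$ for its diameter as a directed graph, and we put
$$
D(\chi):=\frac{\log|S|}{\log\chi(1)}.
$$
We always have $\diam(\chi)\leq\cn(\chi)$.
\bigskip

The maximum of $\cn(\chi)$ over all $\chi\neq 1$ is the \emph{character covering number} of $S$, introduced by Arad, Chillag and Herzog in 1986 \cite{ACH}. Its counterpart for the conjugacy classes of $\PSL_n(q)$ was computed by Lev \cite{Lev}, and equals $n$ under mild restrictions on $n$ and $q$. For characters, Miller \cite{Mi} solved the corresponding problem for symmetric groups, and Arvind and Panja \cite{AP} treated $\PSL_2(q)$.

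For $\PSL_n(q)$ in general, only the order of magnitude seems to have been known. Liebeck, Shalev and Tiep \cite{LST1} conjectured that $\diam(\chi)\leq C\cdot D(\chi)$ for an absolute constant $C$, and they proved this for $\PSL_n(q)$ with $C=15$ when $q$ is large compared to $n$. They also conjectured \cite[Conjecture 4]{LST2} that, for a simple classical group of dimension $n$, a product of $Cn$ non-trivial irreducible characters always contains all the irreducible characters. For groups of Lie type, Larsen and Tiep \cite{LT} established both statements with some absolute constant, by means of uniform character bounds.
\bigskip

Our main theorem gives the exact values for the linear groups. Its proof is completed in \S\ref{ss:main}.

\begin{theorem}\label{thmA}
Let $S=\PSL_n(q)$ with $n\geq 9$ and $q$ any prime power.

(i) The character covering number of $S$ is $n$. The largest diameter of the McKay graph of a non-trivial irreducible character is also $n$.

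(ii) Every product of $n+1$ non-trivial irreducible characters of $S$ contains all the irreducible characters of $S$. Some product of $n$ of them does not.
\end{theorem}

We can also locate $\cn(\chi)$ for each $\chi$. Following \cite{GLT}, the \emph{level} of $\chi$ is the least $\ell$ such that $\chi$, viewed as a character of $\SL_n(q)$, occurs in the $\ell$-th power of the permutation character on $\F_q^n$.

\begin{theorem}\label{thmB}
Let $S=\PSL_n(q)$ with $n\geq 5$, and let $\chi$ be a non-trivial irreducible character of $S$ of level $\ell$. Then
\begin{equation}\label{eq:level}
\lceil n/\ell\rceil\leq\diam(\chi)\leq\cn(\chi)\leq\max\big(9,\lceil n/\ell\rceil+2\big),
\end{equation}
\begin{equation}\label{eq:degree}
D(\chi)-5\leq\diam(\chi)\leq\cn(\chi)\leq\max\big(9,D(\chi)+3\big).
\end{equation}
\end{theorem}

As $D(\chi)>2$, both $\diam(\chi)$ and $\cn(\chi)$ lie within $7$ of $D(\chi)$. For these groups the multiplicative constant of \cite{LST1,LT} can thus be replaced by an additive one. The values $\lceil n/\ell\rceil$ and $\lceil n/\ell\rceil+2$ are both attained by $\cn(\chi)$ (see \S\ref{ss:examples}).
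\bigskip

In the second part of the paper we consider products of arbitrary irreducible characters of $\GL_n(q)$, or of any subgroup containing $\SL_n(q)$. Besides Theorem \ref{thmA}(ii), we prove that a product of characters of levels $\ell_i$ contains every irreducible character with the right central character as soon as
$$
\sum_i\ell_i\geq n+14\max_i\ell_i.
$$
The condition $\sum_i\ell_i\geq n$ is necessary.
\bigskip

Our starting point is an idea of Letellier and Nam \cite{LN}, who build on \cite{L}. To prove that a multiplicity of unipotent characters is non-zero, they attach to it a dimension vector of a star-shaped graph and reflect this vector into the fundamental region. They rely on a formula for unipotent multiplicities. No root criterion of this kind was known for arbitrary irreducible characters; see the final questions in the introduction of \cite{Sc}. We therefore carry out the central reflection on the modules themselves. We restrict to the stabilizer of a subspace whose dimension is the reflected central coordinate, and there we use a quiver representation with only scalar endomorphisms. No character estimate is needed, which is why the results hold for every $q$.

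Two further ideas are borrowed. The study of a representation through the ranks of the characters of an abelian unipotent radical is due to Gurevich and Howe \cite{GH1,GH2}. Configurations of subspaces with scalar stabilizer are a standard tool for base sizes \cite{BGS,HLM}, and (\ref{eq:level}) is an analogue for characters of the bounds $n/\ell+O(1)$ found there.
\bigskip

We do not determine the character covering number for $3\leq n\leq 8$. Some restriction on $n$ is needed in Theorem \ref{thmA}, since a character of degree $3$ of $\PSL_3(2)$ does not occur in its own cube. We do not claim that the constants $9$ and $14$ are optimal.

\section{Preliminaries}

Let $V=\F_q^n$, with basis $e_1,\dots,e_n$. We fix a group $G$ with $\SL(V)\subset G\subset\GL(V)$, and we denote by $Z$ its subgroup of scalar matrices. We assume $n\geq 5$, except in statements about $\GL_n:=\GL_n(\F_q)$ alone. Modules are complex and finite-dimensional, and we often identify a module with its character. We fix a non-trivial additive character $\phi$ of $\F_q$.

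\subsection{Roots of star-shaped graphs}\label{ss:roots}

Our graph has a central vertex joined to $k$ outer vertices, and we write its dimension vectors as $\v=(n;r_1,\dots,r_k)$. A space of dimension $n$ with subspaces of dimensions $r_1,\dots,r_k$ is a representation of dimension $\v$, the edges being oriented towards the centre. The central reflection
$$
s_0(\v)=\Big(\sum_ir_i-n\,;\,r_1,\dots,r_k\Big)
$$
preserves the quadratic form $Q(\v)=n^2+\sum_ir_i^2-n\sum_ir_i$. Put $\delta(\v):=\sum_ir_i-2n$. A non-zero dimension vector is a fundamental imaginary root when $\delta(\v)\geq 0$ and $2r_i\leq n$ for all $i$.

By Kac's theorem \cite{Kac}, if the coordinates of $\v$ have greatest common divisor $1$ and $\v$ is the dimension of an indecomposable representation over $\F_q$, then $\v$ is a root. In particular $Q(\v)\leq 1$.
\bigskip

The fundamental imaginary root $(2r;r,r,r,r,r)$ has the following well-known representation over any field.

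\begin{lemma}\label{five}
A space $F$ of dimension $2r$ has subspaces $K_1,\dots,K_5$ of dimension $r$ such that every endomorphism of $F$ preserving all of them is scalar.
\end{lemma}

\begin{proof}
Write $F=W\oplus W$ with $W=\F_q^r$, and let $J$ be the nilpotent Jordan block of size $r$. Take $W\oplus 0$, $0\oplus W$ and the graphs of $1$, $J$ and ${}^tJ$. An endomorphism preserving them has the form $g\oplus g$, where $g$ commutes with $J$ and ${}^tJ$. So $g$ is a polynomial in $J$ and also a polynomial in ${}^tJ$, hence a scalar.
\end{proof}

We also need an elementary fact about ranks.

\begin{lemma}\label{ranks}
Let $F$ and $E$ be spaces over $\F_q$, one of which has dimension at least $2$. Let $s,t,u$ be integers between $0$ and $\min(\dim F,\dim E)$, each at most the sum of the other two. Then there exist maps $F\to E$ of ranks $s$, $t$, $u$ whose sum is zero. Any one of the three can be prescribed among the maps of its rank.
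\end{lemma}

\begin{proof}
Assume $s\geq t\geq u$ and put $c=t+u-s$. We use three block diagonal matrices of size $s$, padded with zeros. We take $s-u$ blocks of size one with entries $(1,-1,0)$ and $s-t$ blocks of size one with entries $(1,0,-1)$. The last block has size $c$ and should consist of three invertible matrices with sum zero.

For $c\geq 2$, use multiplication by $1$, $x$ and $-1-x$ on $\F_{q^c}$, where $x\notin\F_q$. If $c=1$ and $s\geq 2$, replace the last block and one other block by the $2\times 2$ matrices $1$, $-1-J$, $J$ in a suitable order, where $J\neq 0$ is nilpotent. If $c=s=1$, use instead the rows or columns $(1,0)$, $(0,1)$, $(-1,-1)$.

The last assertion holds because $\GL(F)\times\GL(E)$ is transitive on the maps of a given rank.
\end{proof}

\subsection{Irreducible characters of $\GL_n(\F_q)$}\label{ss:char}

For characters $\sigma$ of $\GL_a$ and $\sigma'$ of $\GL_b$, we write $\sigma*\sigma'$ for the character of $\GL_{a+b}$ induced from the stabilizer of $\langle e_1,\dots,e_a\rangle$, which acts through $\sigma\boxtimes\sigma'$. Let $N_n$ be the upper unitriangular group and put $\phi_n(u)=\phi(\sum_iu_{i,i+1})$. The Gelfand--Graev character is $\Gamma_n=\Ind_{N_n}^{\GL_n}\phi_n$.

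We recall the classification from \cite{Gr} and \cite[\S 9]{Ze}. Let $\mathcal{C}$ be the set of cuspidal irreducible characters $\rho$ of all the groups $\GL_d$, $d\geq 1$, and write $d=d(\rho)$. The irreducible characters $\calX^\lambda$ of $\GL_n$ are indexed by the functions $\lambda$ from $\mathcal{C}$ to partitions such that $\sum_\rho d(\rho)|\lambda(\rho)|=n$. The indexing can be normalized so that the following hold.
\bigskip

\noindent (C1) We have $\langle\calX^\lambda*\calX^\mu,\calX^\nu\rangle=\prod_\rho c_{\lambda(\rho)\mu(\rho)}^{\nu(\rho)}$, a product of Littlewood--Richardson coefficients.

\noindent (C2) If $d(\alpha)=1$ and $\lambda(\alpha)=(n)$, then $\calX^\lambda=\alpha(\det)$. If $d(\rho)=n$ and $\lambda(\rho)=(1)$, then $\calX^\lambda=\rho$. Tensoring with $\alpha(\det)$ moves the partition attached to $\rho$ to $\rho\otimes\alpha(\det)$.

\noindent (C3) The character $\calX^\lambda$ occurs in $\Gamma_n$ if and only if all the parts of all the $\lambda(\rho)$ equal $1$.

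\noindent (C4) Each Frobenius orbit of size $d$ of characters of $\F_{q^d}^*$ gives a cuspidal character of $\GL_d$, whose central character is their common restriction to $\F_q^*$.
\bigskip

A character of $\F_q^*$ has $1+q+\cdots+q^{d-1}$ extensions to $\F_{q^d}^*$. At most $\sum_{0<e<d}(q^e-1)$ of them have an orbit of size less than $d$. So by (C4), \emph{the group $\GL_d$ has a cuspidal character with any prescribed central character.}

For a subspace $F\subset V$, we denote by $P_F$ its stabilizer in $G$.

\begin{lemma}\label{irred}
Let $1\leq m=\dim F<n/2$. Let $\pi$ be a character of $\GL(F)$ which is either cuspidal irreducible with $m\geq 2$, or equal to $\alpha(\det)$ with $\alpha\neq 1$. Then $\Ind_{P_F}^G\pi$ is irreducible.
\end{lemma}

\begin{proof}
It is the restriction to $G$ of $\pi*1$. By (C1) this is an irreducible character $\calX^\lambda$ with $\lambda(1)=(n-m)$. No other $\lambda(\rho)$ has a part greater than $n/2$. So by (C2), no non-trivial linear character fixes $\calX^\lambda$ under tensor product. Hence $\calX^\lambda$ remains irreducible on $\SL(V)$.
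\end{proof}

Let $\tau$ be the permutation character on $V$, so that $\tau^j$ is afforded by $\C[\Hom(\F_q^j,V)]$. The \emph{level} $\ell(\chi)$ of an irreducible character $\chi$ of $G$ is the least $j$ such that the twist of $\chi$ by some linear character occurs in $\tau^j$. We have $\ell(\chi)\leq n$, and $\ell(\chi)=0$ exactly when $\chi$ is linear. The constituents of $\chi\otimes\chi'$ have level at most $\ell(\chi)+\ell(\chi')$. By Clifford theory, an irreducible character of $\GL(V)$ has the same level as each constituent of its restriction to $G$.

We record two cases.
\bigskip

\noindent (L1) Let $L$ be a line. We have $\tau=1+\sum_\alpha\Ind_{P_L}^G\alpha$. So up to a linear twist, the characters of level one are the $\Ind_{P_L}^G\alpha$ with $\alpha\neq 1$, and the unipotent character $\calU:=\Ind_{P_L}^G1-1$.

\noindent (L2) A constituent of $\tau^j$ with $j<n$ has a non-zero vector fixed by the pointwise stabilizer of a hyperplane. So the cuspidal characters of $\GL(V)$ have level $n$. Therefore $G$ has irreducible characters of level $n$ with any central character.

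\subsection{Level and rank}

Let $F\subset V$ have dimension $m$, and put $E=V/F$ and $m^*=\min(m,n-m)$. The group $U_F=\{1+u\,|\,u\in\Hom(E,F)\}$ is abelian and normal in $P_F$. Its characters are
$$
\phi_\xi(1+u)=\phi(\Tr(u\xi)),\hspace{1cm}\xi\in\Hom(F,E).
$$
For a $P_F$-module $M$, let $M_\xi$ be the $\phi_\xi$-eigenspace. If $g\in P_F$ induces $g_F$ on $F$ and $g_E$ on $E$, then $gM_\xi=M_{g_E\xi g_F^{-1}}$.

The maps of a given rank $t<n/2$ form a single $P_F$-orbit. Indeed such a map has a non-zero kernel or cokernel, which allows us to adjust determinants. We put
$$
R_F(M):=\{t\leq m^*\,|\,M_\xi\neq 0\text{ for every }\xi\text{ of rank }t\}.
$$

\begin{lemma}\label{support}
Let $f$ be a function on $\Hom(W,V)$ which lies in the $\phi_\xi$-eigenspace of $U_F$. If $f(a)\neq 0$, then $\xi(F)\subset(a(W)+F)/F$.
\end{lemma}

\begin{proof}
The character $\phi_\xi$ is trivial on the stabilizer of $a$ in $U_F$. So $\Tr(u\xi)=0$ for every $u$ which vanishes on $(a(W)+F)/F$.
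\end{proof}

The next proposition says that level and rank agree. Gurevich and Howe proved this for ranks less than $n/4$ in \cite{GH1}, and for large $q$ in \cite{GH2}. We need all ranks and all $q$, so we include a proof. It follows the method of derivatives of Bernstein and Zelevinsky (see \cite{Ze}).

\begin{proposition}\label{levelrank}
Let $M$ be an irreducible $G$-module of level $\ell$. The largest rank of a map $\xi$ with $M_\xi\neq 0$ is $t=\min(\ell,m^*)$. In particular $t\in R_F(M)$ if $t<n/2$.
\end{proposition}

Let $r(\lambda)$ be $n$ minus the largest part occurring in any of the partitions $\lambda(\rho)$.

\begin{lemma}\label{lower}
If $M$ affords the character $\calX^\lambda$ of $\GL_n$, then $M_\xi\neq 0$ for some $\xi$ of rank at least $\min(r(\lambda),m^*)$.
\end{lemma}

\begin{proof}
We use induction on $n$, and we may assume that $m^*\geq 1$ and $r(\lambda)\geq 1$. Let $\lambda^-$ be obtained by deleting the first column of each $\lambda(\rho)$. The deleted columns index a character $\gamma$ of some $\GL_j$, and $j\geq 2$ because $r(\lambda)\geq 1$.

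By (C1), $\calX^\lambda$ occurs in $\gamma*\calX^{\lambda^-}$. By (C3) and Frobenius reciprocity, $M$ has a subspace $Y$ on which the group
$$
K=\left\{\begin{pmatrix}u&*\\0&h\end{pmatrix}\,\Big|\,u\in N_j,\ h\in\GL_{n-j}\right\}
$$
acts with character $\phi_j(u)\calX^{\lambda^-}(h)$.

Put $V_i=\langle e_i,\dots,e_n\rangle$. Let $G_i=\GL(V_i)$, acting trivially on $e_1,\dots,e_{i-1}$, and let $K_i=K\cap G_i$. Let $A_i$ be the group of matrices which differ from the identity only in row $i$, to the right of the diagonal. Then $K_i=A_iK_{i+1}$ for $i\leq j$. For $i<j$ the group $A_i$ acts on $Y$ by $a\mapsto\phi(a_{i,i+1})$, and the stabilizer of this character in $G_{i+1}$ is $A_{i+1}G_{i+2}$.

We claim that the natural map $\Ind_{K_i}^{G_i}Y\to M$ is injective for $3\leq i\leq j+1$. This is clear for $i=j+1$, where $K_i=G_i$. Suppose that $3\leq i\leq j$ and that the claim holds for $i+1$. Since $A_iG_{i+1}/K_i=G_{i+1}/K_{i+1}$, the map $\Ind_{K_i}^{A_iG_{i+1}}Y\to M$ is injective. Its image lies in one eigenspace of $A_{i-1}$. The translates of this image by the different cosets in $G_i/A_iG_{i+1}$ lie in different eigenspaces. The claim follows.

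Taking $i=3$, we find the $\GL_{n-2}$-module $\Gamma_{j-2}*\calX^{\lambda^-}$ inside the eigenspace of $A_1$ for the character $a\mapsto\phi(a_{12})$. By (C1) and (C3) it contains $\calX^\nu$, where $\nu$ is obtained from $\lambda^-$ by appending $j-2$ parts equal to $1$ to $\lambda^-(1)$. The largest part of $\nu$ is at most $\max(n-r(\lambda)-1,1)$, so $r(\nu)\geq\min(r(\lambda)-1,n-3)$. If $m^*\geq 2$, then $n\geq 4$ and $n-3\geq m^*-1$. Hence in all cases
$$
\min(r(\nu),m^*-1)\geq\min(r(\lambda),m^*)-1.
$$

We may take $F=\F_qe_1\oplus F'$ with $F'\subset V_3$. By induction, the above copy of $\calX^\nu$ contains an eigenvector $x\neq 0$ of $U_{F'}\subset G_3$, for a map $\xi':F'\to V_3/F'$ of rank at least $\min(r(\lambda),m^*)-1$. Decompose $x$ under $U_F$, and choose $\xi$ for which the component of $x$ is non-zero. The group $U_F$ contains $U_{F'}$ and $U_F\cap A_1$, whose action on $x$ we know. Therefore
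$$
\xi=\begin{pmatrix}1&*\\0&\xi'\end{pmatrix}:\ \F_qe_1\oplus F'\longrightarrow\F_qe_2\oplus V_3/F'.
$$
The rank of $\xi$ is one more than that of $\xi'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{levelrank}]
By Lemma \ref{support}, all the ranks that occur are at most $t$.

For the converse we may assume $G=\GL(V)$. Indeed, the constituents of the restriction to $G$ of an irreducible $\GL(V)$-module are conjugate under the stabilizer of $F$ in $\GL(V)$, so they have the same ranks. Let $M$ afford $\calX^\lambda$. By Lemma \ref{lower} it is enough to show that $r(\lambda)\geq\min(\ell,n/2)$.

Suppose that $r:=r(\lambda)<n/2$. The part $n-r$ then belongs to some $\lambda(\alpha)$ with $d(\alpha)=1$. By (C1), $\calX^\lambda$ occurs in $\calX^{\lambda'}*\alpha(\det)$, where $\lambda'$ is obtained by removing this part. So a linear twist of $M$ has a non-zero vector fixed by the pointwise stabilizer of $\langle e_1,\dots,e_r\rangle$. This twist occurs in $\tau^r$, and so $\ell\leq r$.
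\end{proof}

\begin{corollary}\label{bundle}
Let $t\leq m^*$ with $t<n/2$. Let $M_1,\dots,M_k$ be irreducible $G$-modules of levels $\ell_i$, with $\min(\ell_i,m^*)\leq t$ for all $i$ and $\sum_i\ell_i\geq t$. Then $t\in R_F(M_1\otimes\cdots\otimes M_k)$.
\end{corollary}

\begin{proof}
Put $t_i=\min(\ell_i,m^*)$. Then $t_i\in R_F(M_i)$ and $\sum_it_i\geq t$. We have $M_\xi\otimes M'_\eta\subset(M\otimes M')_{\xi+\eta}$ for all modules $M$ and $M'$. So Lemma \ref{ranks} gives $\min(t_1+\cdots+t_j,t)\in R_F(M_1\otimes\cdots\otimes M_j)$, by induction on $j$.
\end{proof}

\subsection{Tensor products and parabolic subgroups}

From now on, all modules are non-zero and $Z$ acts on each of them by a character, called its central character. For $Z\subset H\subset G$, we say that an $H$-module $M$ \emph{covers} $H$ if it contains every irreducible $H$-module with the same central character as $M$.

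\begin{lemma}\label{glue}
(i) If $M$ covers $H$, then so does $M\otimes M'$ for every $H$-module $M'$.

(ii) Let $M$ and $M'$ be $G$-modules. If $M$ covers $P_F$ and $M'$ contains a module induced from $P_F$, then $M\otimes M'$ covers $G$.
\end{lemma}

\begin{proof}
Part (i) follows from $\Hom_H(\sigma,M\otimes M')=\Hom_H(\sigma\otimes M'^*,M)$. For (ii), we have $M\otimes\Ind_{P_F}^G\sigma=\Ind_{P_F}^G(M\otimes\sigma)$, and $M\otimes\sigma$ covers $P_F$ by (i). We conclude by Frobenius reciprocity.
\end{proof}

We call a tuple $(\xi_1,\dots,\xi_k)$ of maps $F\to E$ a \emph{brick} if the only pairs $(g,h)\in\End(F)\times\End(E)$ with $h\xi_i=\xi_ig$ for all $i$ are the pairs of equal scalars. A brick remains a brick when further maps are added to it.

\begin{proposition}\label{brick}
Let $M_1,\dots,M_k$ be $P_F$-modules. Assume that every $P_F$-orbit in $\Hom(F,E)$ contains a sum $\xi_1+\cdots+\xi_k$ such that

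\noindent (1) the tuple $(\xi_1,\dots,\xi_k)$ is a brick,

\noindent (2) $(M_i)_{\xi_i}\neq 0$ for all $i$.

\noindent Then $M_1\otimes\cdots\otimes M_k$ covers $P_F$.
\end{proposition}

\begin{proof}
Let $\omega$ be the central character of the product, and let $\sigma$ be an irreducible $P_F$-module with central character $\omega$. Then $\sigma_\xi\neq 0$ for one of the sums $\xi=\sum_i\xi_i$ of the statement. So $\sigma$ occurs in $\Ind_{ZU_F}^{P_F}(\omega\phi_\xi)$.

The group $ZU_F$ acts by $\omega\phi_\xi$ on the non-zero space $X=\bigotimes_i(M_i)_{\xi_i}$. By (1), the stabilizer of the tuple $(\xi_i)$ in $P_F$ is $ZU_F$. Hence the translates $gX$, for $g\in P_F/ZU_F$, are different summands in the decomposition
$$
\bigotimes_iM_i=\bigoplus_{(\eta_i)}\bigotimes_i(M_i)_{\eta_i}.
$$
Their sum is $\Ind_{ZU_F}^{P_F}X$, which contains $\sigma$.
\end{proof}

\section{The covering number of an irreducible character}

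For a non-linear irreducible character $\chi$ of $G$, let $\cn(\chi)$ be the least $k$ such that $\chi^{\otimes k}$ covers $G$. When $G=\SL(V)$ and $\chi$ is trivial on $Z$, this agrees with the definition in the introduction.

\begin{theorem}\label{power}
If $\chi$ has level $\ell\geq 1$, then
$$
\lceil n/\ell\rceil\leq\cn(\chi)\leq\max\big(9,\lceil n/\ell\rceil+2\big).
$$
\end{theorem}

The constituents of $\chi^{\otimes k}$ have level at most $k\ell$, so the lower bound follows from (L2). For the upper bound we distinguish two cases:

(1) $\ell>n/3$,

(2) $\ell\leq n/3$.

\noindent In each case we split the factors into two families, which play the roles of $M$ and $M'$ in Lemma \ref{glue}(ii).

\subsection{The case $\ell>n/3$}

For $1\leq m<n/2$ we put $k(m):=\lceil (n-1)/m\rceil+1$.

\begin{proposition}\label{full}
Let $1\leq m=\dim F<n/2$ and $k=k(m)$. If $M_1,\dots,M_k$ are $P_F$-modules with $m\in R_F(M_i)$ for all $i$, then $M_1\otimes\cdots\otimes M_k$ covers $P_F$.
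\end{proposition}

\begin{proof}
Identify $F$ and $E$ with the spaces of polynomials in $x$ of degree less than $m$ and less than $n-m$ respectively. Note that $k\geq 3$. For $i<k$ let $\xi_i$ be multiplication by $x^{d_i}$, where
$$
d_1=0,\hspace{1cm}d_i=\min\big(1+(i-2)m,\,n-2m\big)\quad\text{for }2\leq i\leq k-1.
$$
These maps are injective. We have $d_2=1$ and $d_{k-1}=n-2m$, and consecutive $d_i$ differ by at most $m$. So the images of the $\xi_i$ span $E$.

Suppose that $h\xi_i=\xi_ig$ for all $i<k$. The relations for $i=1,2$ give $g(x^{j+1})=xg(x^j)$ for $j\leq m-2$. Thus $x^{m-1}g(1)\in F$, so $g(1)$ is a constant $c$ and $g=c$. Then $h=c$ on the image of each $\xi_i$, hence on $E$. Therefore $(\xi_1,\dots,\xi_{k-1})$ is a brick.

The sum $\eta=\sum_{i<k}\xi_i$ is multiplication by a polynomial with constant term $1$, so it is injective. By Lemma \ref{ranks}, for each $0\leq t\leq m$ there is an injective map $\xi_k$ such that $\eta+\xi_k$ has rank $t$. As $m<n/2$, the $P_F$-orbits in $\Hom(F,E)$ are classified by the rank. So Proposition \ref{brick} applies.
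\end{proof}

\begin{proposition}\label{double}
Let $2\leq m=\dim F<n/2$. A tensor product of at least $2k(m)$ $G$-modules $M_i$ with $m\in R_F(M_i)$ covers $G$.
\end{proposition}

\begin{proof}
Let $M'$ be the product of the first $k(m)$ factors and $M$ the product of the others. Both cover $P_F$, by Proposition \ref{full} and Lemma \ref{glue}(i).

Choose a cuspidal character $\pi$ of $\GL(F)$ whose central character extends that of $M'$. Then $M'$ contains an irreducible constituent of $\pi|_{P_F}$. So $M'$ has a constituent in common with $\Ind_{P_F}^G\pi$. This module is irreducible by Lemma \ref{irred}, hence is contained in $M'$. We conclude by Lemma \ref{glue}(ii).
\end{proof}

Now let $\ell>n/3$, and take $m=\lceil n/3\rceil$. Since $n\geq 5$ we have $2\leq m<n/2$. Moreover $m\leq\ell$ and $k(m)\leq 4$. By Propositions \ref{levelrank} and \ref{double} we get $\cn(\chi)\leq 8$.

\subsection{The case $\ell\leq n/3$}

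The choice of $F$ in this case comes from the root system. Suppose for the moment that $n=(k-2)\ell$ with $k\geq 9$. The vector attached to $\chi^{\otimes k}$ is $\v=(n;\ell,\dots,\ell)$. It is not in the fundamental region, as $\delta(\v)=(4-k)\ell<0$. But
$$
s_0(\v)=(2\ell;\ell,\dots,\ell)
$$
is a fundamental imaginary root. We therefore take $\dim F=2\ell$. Two factors will give a module induced from $P_F$. The others give maps $F\to E$ whose kernels are subspaces of dimension $\ell$ in $F$, and Lemma \ref{five} applies to these kernels.

We allow factors of different levels, for use in \S\ref{ss:mixed}. In the next two propositions, $r$ is an integer with $1\leq r\leq n/3$ and $\dim F=2r$. Note that $r\leq m^*$ and $r<n/2$.

\begin{proposition}\label{induced}
Let $M_1,\dots,M_k$ be irreducible $G$-modules of levels $\ell_i$, with $1\leq\ell_i\leq r$ and $\sum_i\ell_i\geq 2r$. Then $M_1\otimes\cdots\otimes M_k$ contains a module induced from $P_F$.
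\end{proposition}

\begin{proof}
Twisting by linear characters does not affect the conclusion. So we may assume that $M_i\subset\C[\Hom(W_i,V)]$ with $\dim W_i=\ell_i$. Choose subspaces $F_i\subset F$ of dimension $\ell_i$ which span $F$.

Fix $i$, and let $B\subset F$ be a subspace of dimension $\ell_i$. As $2\ell_i\leq\dim F$, there is an injective map $\xi:B\to V/B$ with image in $F/B$. By Proposition \ref{levelrank}, $M_i$ contains a non-zero eigenvector $f_i$ of $U_B$ for the character $\phi_\xi$. If $f_i(a)\neq 0$, then Lemma \ref{support} and a comparison of dimensions give
$$
(a(W_i)+B)/B=\xi(B).
$$
So $a$ is injective and $a(W_i)\subset F$. The group $P_F$ is transitive on the subspaces of $F$ of dimension $\ell_i$. After translating $f_i$ by an element of $P_F$, we may thus assume that $f_i$ is non-zero at some map with image $F_i$. It is still supported on maps with image in $F$.

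For a subspace $F'\subset V$ of dimension $2r$, let $\Omega_{F'}$ be the set of tuples $(a_i)\in\prod_i\Hom(W_i,V)$ whose images span $F'$. Restriction of functions is a map of $G$-modules
$$
M_1\otimes\cdots\otimes M_k\longrightarrow\bigoplus_{F'}\C[\Omega_{F'}]=\Ind_{P_F}^G\C[\Omega_F].
$$
The image of $f_1\otimes\cdots\otimes f_k$ is a non-zero element of the summand $\C[\Omega_F]$. If $\sigma$ is the $P_F$-module generated by this element, the image of the map contains $\Ind_{P_F}^G\sigma$. The result follows by complete reducibility.
\end{proof}

\begin{proposition}\label{half}
Let $M_1,\dots,M_k$ be $P_F$-modules with $k\geq 7$. Assume that $r\in R_F(M_i)$ for $i\leq 7$, that $t_i\in R_F(M_i)$ for $i>7$, and that
$$
7r+\sum_{i>7}t_i\geq n.
$$
Then $M_1\otimes\cdots\otimes M_k$ covers $P_F$.
\end{proposition}

\begin{proof}
Let $K_1,\dots,K_5\subset F$ be as in Lemma \ref{five}. Choose maps $\xi_i:F\to E$ with kernel $K_i$ for $i\leq 5$, and of rank $t_i$ for $i>7$. Their ranks add up to at least $n-2r=\dim E$, so we can choose them so that their images span $E$.

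These maps form a brick. Indeed, if $h\xi_i=\xi_ig$ for all of them, then $g$ preserves each $K_i$ and so is a scalar $c$. Then $h=c$ on each image, hence on $E$.

Let $\xi\in\Hom(F,E)$ be arbitrary. The map $\xi-\sum_{i\neq 6,7}\xi_i$ has rank at most $2r$. By Lemma \ref{ranks} it is the sum of two maps $\xi_6$ and $\xi_7$ of rank $r$. So Proposition \ref{brick} applies.
\end{proof}

Now take $r=\ell$ and $k=\max(7,\lceil n/\ell\rceil)$. By Proposition \ref{induced}, $\chi^{\otimes 2}$ contains a module induced from $P_F$. By Propositions \ref{levelrank} and \ref{half}, $\chi^{\otimes k}$ covers $P_F$. So $\chi^{\otimes(k+2)}$ covers $G$ by Lemma \ref{glue}(ii). This proves Theorem \ref{power}.

\subsection{The diameter of the McKay graph}

\begin{proof}[Proof of Theorem \ref{thmB}]
We take $G=\SL(V)$. By (L2), $S$ has an irreducible character of level $n$. Its distance from the trivial character is at least $n/\ell$. If $\chi^{\otimes k}$ covers $G$, then so does $\chi^{\otimes k}\otimes\psi$ for every $\psi$, and hence $\diam(\chi)\leq\cn(\chi)$. Together with Theorem \ref{power}, this proves (\ref{eq:level}).

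For (\ref{eq:degree}) we use the inequality $\prod_{j\geq 2}(1-q^{-j})\geq 1-q^{-1}$. It gives
\begin{equation}\label{eq:order}
q^{n^2-2}\leq|S|\leq q^{n^2-1}.
\end{equation}
Since $\chi(1)\leq q^{n\ell}$, we get $D(\chi)\geq(n-1)/\ell\geq\lceil n/\ell\rceil-1$. The upper bound in (\ref{eq:degree}) follows.

Next let $1\leq m\leq\ell$ with $m<n/2$. By Proposition \ref{levelrank}, $\chi(1)$ is at least the number of injective maps $\F_q^m\to\F_q^{n-m}$. So
$$
\chi(1)\geq q^{m(n-m)}\prod_{j=n-2m+1}^{n-m}(1-q^{-j})\geq q^{m(n-m)-1},
$$
and therefore
$$
D(\chi)\leq\frac{n^2-1}{m(n-m)-1}\leq\frac{n}{m}+3.
$$
The last inequality is equivalent to $m(2n-3m)\geq n/m+2$. This holds for $m=1$ because $n\geq 5$, and for $m\geq 2$ because the left side exceeds $n$.

If $\ell<n/2$, we take $m=\ell$ and obtain $\diam(\chi)\geq D(\chi)-3$. Otherwise we take $m=\lceil n/3\rceil$ and obtain $D(\chi)\leq 6\leq\diam(\chi)+5$.
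\end{proof}

\section{Products of irreducible characters}

We now let the factors vary. We first look for a condition on their number, and then for a condition on their levels.

\subsection{Main result}\label{ss:main}

\begin{theorem}\label{product}
Assume $n\geq 9$. Let $\chi_0,\dots,\chi_n$ be non-linear irreducible characters of $G$ whose central characters have trivial product. Then
$$
\langle\chi_0\otimes\cdots\otimes\chi_n,1\rangle_G\neq 0.
$$
\end{theorem}

\begin{proof}
Let $M_i$ afford $\chi_i$, and order the levels so that $1\leq\ell_0\leq\cdots\leq\ell_n$. It is enough to show that the product covers $G$, and we do so except at the very end. There are three cases.
\bigskip

\noindent\emph{(a) Suppose that $\ell_1\geq 3$.} Take $\dim F=3$. Then $3\in R_F(M_i)$ for $1\leq i\leq n$, and
$$
2k(3)\leq\tfrac{2}{3}(n+1)+2\leq n.
$$
So the product covers $G$, by Proposition \ref{double} and Lemma \ref{glue}(i).
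\bigskip

\noindent\emph{(b) Suppose that $\ell_0=\ell_1=2$.} Take $\dim F=4$, which is less than $n/2$. By Proposition \ref{induced}, $M_0\otimes M_1$ contains a module induced from $P_F$. By Corollary \ref{bundle}, we have $4\in R_F(M_i\otimes M_j)$ for all $i\neq j$. Since
$$
2k(4)\leq n/2+3\leq n-1,
$$
we can form $k(4)$ disjoint pairs among $M_2,\dots,M_n$. So $M_2\otimes\cdots\otimes M_n$ covers $P_F$ by Proposition \ref{full}. The whole product covers $G$ by Lemma \ref{glue}(ii).
\bigskip

\noindent\emph{(c) Suppose that $\ell_0=1$ and $\ell_1\leq 2$.} Let $L$ be a line and put $M=M_1\otimes\cdots\otimes M_n$. As $k(1)=n$, the module $M$ covers $P_L$ by Proposition \ref{full}. If $\chi_0$ is induced from $P_L$, Lemma \ref{glue}(ii) applies. Otherwise, by (L1), we may move a linear twist from $\chi_0$ to $\chi_1$ and assume that $\chi_0=\calU$. Then $Z$ acts trivially on $M$, and the multiplicity to be computed is
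$$
\dim M^{P_L}-\dim M^G.
$$

The character $\tau^2$ is also afforded by $\C[\Hom(V,\F_q^2)]$. So a linear twist of $M_1$ has a non-zero vector fixed by the stabilizer of some map $b:V\to\F_q^2$. This stabilizer contains $U_{L'}$ for any line $L'\subset\ker b$. As $L'$ is conjugate to $L$, the module $M_1$ has non-zero $U_L$-fixed vectors. Hence
$$
M_1':=\bigoplus_{\xi\neq 0}(M_1)_\xi
$$
is a proper $P_L$-submodule of $M_1$, and $1\in R_L(M_1')$. By Proposition \ref{full} there is a non-zero $P_L$-fixed vector $x\in M_1'\otimes M_2\otimes\cdots\otimes M_n$.

If $x$ were fixed by $G$, it would define a non-zero map of $G$-modules $(M_2\otimes\cdots\otimes M_n)^*\to M_1$ with image in $M_1'$. This is impossible, as $M_1$ is irreducible. So $M^{P_L}\neq M^G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We take $G=\SL(V)$. By Theorem \ref{product}, a product of $n$ non-trivial irreducible characters of $S$ contains every non-trivial irreducible character of $S$. A product of two non-trivial irreducible characters has a non-trivial constituent, since it contains $1$ at most once. So a product of $n+1$ non-trivial irreducible characters contains every non-trivial irreducible character too. It contains $1$ by Theorem \ref{product}.

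By (L2), $S$ has an irreducible character $\psi$ of level $n$. It does not occur in $\calU^{\otimes j}$ for $j<n$. So $\calU^{\otimes(n-1)}\otimes\overline{\psi}$ does not contain $1$, which completes the proof of (ii). We also get $\cn(\calU)\geq\diam(\calU)\geq n$.

For (i), it remains to show that $\cn(\chi)\leq n$ for every $\chi\neq 1$. If $\ell(\chi)\geq 2$, Theorem \ref{power} gives
$$
\cn(\chi)\leq\max(9,\lceil n/2\rceil+2)\leq n.
$$
If $\ell(\chi)=1$, then by the first paragraph we only have to find the trivial character in $\chi^{\otimes n}$. We use (L1).

Let $\chi=\Ind_{P_L}^G\alpha$. The stabilizer of the $n$ coordinate lines is the diagonal torus $T$ of $\SL(V)$. The character $\alpha(t_1)\cdots\alpha(t_n)$ is trivial on $T$. So by Mackey's formula $\chi^{\otimes n}$ contains $\Ind_T^G1$, and hence $1$.

Let $\chi=\calU$. This character is real, so its square contains $1$. The numbers of orbits of $G$ on points, pairs of points and triples of points of $\mathbb{P}(V)$ are $1$, $2$ and $6$. Thus
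$$
\langle\calU^{\otimes 3},1\rangle=6-3\cdot 2+3\cdot 1-1=2.
$$
It follows that $\calU^{\otimes j}$ contains $1$ for every $j\geq 2$.
\end{proof}

\subsection{A criterion in terms of levels}\label{ss:mixed}

We return to $n\geq 5$. By (L2), a product of characters of levels $\ell_i$ can cover $G$ only if $\sum_i\ell_i\geq n$, that is, only if the central coordinate of $s_0(n;\ell_1,\dots,\ell_k)$ is non-negative. The converse holds once this coordinate is large compared to the others.

\begin{theorem}\label{mixed}
Let $\chi_1,\dots,\chi_k$ be non-linear irreducible characters of $G$ of levels $\ell_i$, and let $r=\max_i\ell_i$. If $\sum_i\ell_i\geq n+14r$, then $\chi_1\otimes\cdots\otimes\chi_k$ covers $G$.
\end{theorem}

\begin{proof}
Suppose first that $r\leq n/3$, and take $\dim F=2r$. The total level is at least $17r$. Set aside one character of level $r$. From the others, extract successively eight disjoint families, each minimal with total level at least $r$. Each has total level less than $2r$, so this is possible. The characters left over have total level at least $n-3r$.

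By Proposition \ref{induced}, the product of the first family with the character set aside contains a module induced from $P_F$. By Corollary \ref{bundle}, each of the other seven families has a product $M$ with $r\in R_F(M)$. Each character $\chi_i$ left over satisfies $\ell_i\in R_F(\chi_i)$. So by Proposition \ref{half}, the product of these seven families and of the characters left over covers $P_F$. We conclude by Lemma \ref{glue}(ii).

Suppose now that $r>n/3$, and take $\dim F=m=\lceil n/3\rceil\leq r$. A minimal family of total level at least $m$ has total level less than $2r$. So we can extract eight disjoint such families. By Corollary \ref{bundle}, each of them has a product $M$ with $m\in R_F(M)$. As $k(m)\leq 4$, Proposition \ref{double} and Lemma \ref{glue}(i) give the result.
\end{proof}

\subsection{Examples}\label{ss:examples}

{\bf Example 1: The lower bound in (\ref{eq:level}).}
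\bigskip

For $n\geq 9$, Theorems \ref{thmA} and \ref{thmB} show that every character of $\PSL_n(q)$ of level one satisfies $\diam(\chi)=\cn(\chi)=n$.
\bigskip

\noindent{\bf Example 2: The upper bound in (\ref{eq:level}).}
\bigskip

Here the root system provides an obstruction. Let $\ell\geq 8$ and $n=\ell^2-\ell-1$, so that $\lceil n/\ell\rceil=\ell-1$. Let $q=2^p$, where $p>n$ is a prime such that $q>n\ell^2$. Every prime divisor of $q-1$ exceeds $p$, so $S=\PSL_n(q)=\SL_n(q)$.

Let $\alpha$ be a faithful character of $\F_q^*$, let $\dim F=\ell$, and put
$$
\chi=\Ind_{P_F}^S\,\alpha(\det{}_F).
$$
This character is irreducible by Lemma \ref{irred}. It occurs in $\tau^\ell$, and it has level exactly $\ell$ by Lemmas \ref{support} and \ref{lower}. We show that $\chi^{\otimes\ell}$ does not contain $1$.

By Mackey's formula, it is enough to prove the following. For every tuple $(F_1,\dots,F_\ell)$ of subspaces of dimension $\ell$, the character $\prod_i\alpha(\det_{F_i})$ is non-trivial on the stabilizer of the tuple in $S$.

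The dimension vector $\v=(n;\ell,\dots,\ell)$ of the tuple satisfies
$$
s_0(\v)=(\ell+1;\ell,\dots,\ell),\hspace{1cm}Q(\v)=2\ell+1>1.
$$
So $\v$ is not a root. As $n$ and $\ell$ are coprime, Kac's theorem (\S\ref{ss:roots}) shows that the tuple is decomposable over $\F_q$. Write $V=V'\oplus V''$ and $F_i=F_i'\oplus F_i''$, where $V'$ and $V''$ have positive dimensions $n'$ and $n''$. Put $d'=\sum_i\dim F_i'$.

Let $t$ generate $\F_q^*$. The element of $S$ acting as $t^{n''}$ on $V'$ and as $t^{-n'}$ on $V''$ stabilizes the tuple. The value of our character at this element is $\alpha(t)^e$, where
$$
e=nd'-n'\ell^2.
$$
We have $e\neq 0$, because $n$ is prime to $\ell$ and $0<n'<n$. Moreover $|e|<n\ell^2\leq q-1$. So $\alpha(t)^e\neq 1$.

By Lemma \ref{glue}(i) it follows that $\cn(\chi)>\ell$. Together with Theorem \ref{thmB}, this gives
$$
\cn(\chi)=\ell+1=\lceil n/\ell\rceil+2.
$$

\end{document}
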